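\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title[From granular gases to pressureless Euler]{A short proof of the pressureless Euler limit for granular gases in dimension 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jabin and Rey proved that a one-dimensional inelastic gas converges, as the Knudsen number vanishes, to a solution of the pressureless Euler system with the Oleinik property. We give a short and elementary proof of their theorem. It rests on one observation: the mean square violation of the Oleinik inequality by pairs of particles is at most a constant times the Knudsen number. Only the mass and the energy need to be bounded uniformly.
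\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dilute gas of inelastic particles on the line is described by a density $f_\eps(t,x,v)\geq0$, with $t\in[0,T]$ and $x,v\in\R$, which obeys the granular gases equation
\begin{equation}\label{boltz}
\partial_t f_\eps+v\,\partial_x f_\eps=\frac1\eps\,\Q_\alpha(f_\eps,f_\eps),\qquad f_\eps(0,x,v)=f_\eps^0(x,v).
\end{equation}
Here $\eps>0$ is the Knudsen number. Every collision brings two velocities closer together. When $\eps\to0$ one therefore expects a \emph{monokinetic} limit $\rho(t,x)\,\delta(v-u(t,x))$, for which the balances of mass and momentum become the pressureless Euler system
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\partial_t\rho+\partial_x(\rho\,u)=0,\\
&\partial_t(\rho\,u)+\partial_x(\rho\,u^2)=0.
\end{aligned}\right.
\end{equation}
This limit was established by Jabin and Rey \cite{JR}, and our aim is to give a simpler proof. We first recall what is needed about the two models, then state the theorem and compare the two arguments.

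\subsection{The Inelastic Collision Operator}

A collision with restitution coefficient $\alpha\in[0,1]$ turns the velocities $v,w$ into
\[
v'=\frac{1+\alpha}2\,v+\frac{1-\alpha}2\,w,\qquad w'=\frac{1-\alpha}2\,v+\frac{1+\alpha}2\,w.
\]
The operator $\Q_\alpha$ acts on the velocity only, and is defined by
\begin{equation}\label{weakQ}
\int_\R\psi\,\Q_\alpha(f,f)\,dv=\frac12\int_{\R^2}|v-w|\,\big(\psi(v')+\psi(w')-\psi(v)-\psi(w)\big)\,f(v)\,f(w)\,dv\,dw.
\end{equation}
The coefficient may be a Borel function $\alpha(|v-w|)$ of the relative speed. Throughout, the gas is inelastic in the sense that
\begin{equation}\label{inelastic}
\kappa(\eta):=\inf_{r>\eta}\big(1-\alpha(r)^2\big)>0\qquad\text{for all }\eta>0.
\end{equation}
This covers the strongly inelastic case $\sup\alpha<1$ of \cite{JR}. It also covers the law $\alpha(r)=1/(1+r^\gamma)$ of the existence theory in \cite{BP}. We refer to \cite{CHMR,Villani} for surveys of the model.

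Two properties of \eqref{weakQ} drive the proof. Since $v'$ and $w'$ are convex combinations of $v$ and $w$ with exchanged weights,
\begin{equation}\label{convexQ}
\int_\R\psi\,\Q_\alpha(f,f)\,dv\leq0\qquad\text{for convex }\psi.
\end{equation}
For $\psi=v^2$ the loss is explicit:
\begin{equation}\label{energyQ}
\int_\R v^2\,\Q_\alpha(f,f)\,dv=-\frac14\int_{\R^2}(1-\alpha^2)\,|v-w|^3\,f(v)\,f(w)\,dv\,dw.
\end{equation}

We use the term \emph{weak solution} as it is used in \cite[Section 3.2]{JR}: Eq.~\eqref{boltz}, with $\Q_\alpha$ given by \eqref{weakQ}, holds in the sense of distributions and may also be tested against the powers $|v|^k$. By \eqref{convexQ}, such a solution satisfies
\begin{equation}\label{moments}
\int_{\R^2}|v|^k f_\eps(t,x,v)\,dx\,dv\leq\int_{\R^2}|v|^k f^0_\eps(x,v)\,dx\,dv\qquad\text{for $k\geq2$ and a.e. }t.
\end{equation}

\subsection{Pressureless Euler and the Oleinik Property}

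Global measure solutions of \eqref{euler} are given by the sticky particles dynamics \cite{BG,ERS}. Weak solutions are not unique, and the sticky ones are selected by the Oleinik inequality
\begin{equation}\label{oleinik}
u(t,x)-u(t,y)\leq\frac{x-y}{t}\qquad\text{for $\rho(t)$-a.e. }x\geq y,
\end{equation}
together with a condition at $t=0$; see \cite{BJ,HW} and the recent proof in \cite{HK}. None of this theory is used below.

Inequality \eqref{oleinik} says that $x-t\,u(t,x)$ is nondecreasing in $x$. In this form it has a kinetic meaning, because $x-tv$ is conserved by free transport. Two particles $(x,v)$ and $(y,w)$ with $x>y$ violate it by the amount
\begin{equation}\label{violation}
\big((y-tw)-(x-tv)\big)_+=t\,\Big(v-w-\frac{x-y}t\Big)_+ .
\end{equation}
The square of \eqref{violation} vanishes at $t=0$ and is constant during free flight. It is convex in $v$ and in $w$, so collisions decrease it on average. It can thus be produced only when a particle overtakes another. This occurs at the rate $(v-w)_+$ and produces $t^2(v-w)_+^2$. The resulting cube is exactly what \eqref{energyQ} controls.

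\subsection{Main Result}

Let $M^1$ denote the space of finite Radon measures. Weak-* limits are taken in $L^\infty([0,T],M^1(\R^2))$ along a sequence $\eps\to0$.

\begin{theorem}\label{main}
Let $f_\eps\in L^\infty([0,T],L^p(\R^2))$, for some $p>2$, be weak solutions of \eqref{boltz} with total mass $1$. Assume that each $f_\eps^0$ has finite $v$-moments of all orders, and that
\begin{equation}\label{energy}
E:=\sup_\eps\int_{\R^2}v^2 f_\eps^0(x,v)\,dx\,dv<\infty.
\end{equation}
Then every weak-* limit $f$ of $f_\eps$ has the form $f=\rho(t,x)\,\delta(v-u(t,x))$ for a.e.~$t$. The pair $(\rho,u)$ solves \eqref{euler} in the sense of distributions and satisfies \eqref{oleinik} for every $t\in(0,T]$.

If $\alpha<1$ is constant, one has moreover, for all $\eps$ and all $t\in(0,T]$,
\begin{equation}\label{rate}
\int_{x>y}\Big(v-w-\frac{x-y}t\Big)_+^2 f_\eps(t,x,v)\,f_\eps(t,y,w)\,dx\,dv\,dy\,dw\leq\frac{2E}{1-\alpha^2}\,\eps.
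\end{equation}
\end{theorem}

Statements made for every $t$ refer to the weakly continuous representatives of $f_\eps$, $\rho$ and $\rho u$, which are constructed in the proof.

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.3]{JR}. That statement also requires bounds, uniform in $\eps$, on all the $v$-moments of $f_\eps^0$, on a moment in $x$, and on an $L^p$ norm of $f^0_\eps$.
\end{remark}

The proof in \cite{JR}, the only earlier one that we know of, uses a hierarchy of functionals with kernels $(v-w)_+^{k+2}/(x-y)^k$, regularized by two parameters and started from a logarithmic kernel. The Oleinik bound comes from a nonlinear differential inequality and the limit $k\to\infty$. Monokineticity is proved separately, by differentiation of measures for the diffuse part of $\rho$, and by following the break-up of an atom for the atomic part. Fabisiak and Peszek \cite{FP} extended this criterion for monokineticity to higher dimensions.

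We keep three ideas from \cite{JR}: collisions are handled by convexity, one integrates over pairs with $x>y$, and the flux through $x=y$ is paid for by the collisional dissipation. The new point is to replace the whole hierarchy by the single nonsingular functional in \eqref{rate}. In the limit it forces the support of $f(t)$ to be a monotone set in the variables $(x,x-tv)$. This gives at once the Oleinik bound, and monokineticity away from the atoms of $\rho$. For the atoms we use the classical interaction estimate of Bony \cite{Bony} and Cercignani \cite{Cercignani} (see \cite{Serre,Zhu} for later developments), which follows from the same computation as \eqref{rate}.

Section \ref{secFunc} proves these estimates for a general dissipative kinetic equation. Section \ref{secLimit} passes to the limit.

\section{A Quadratic Functional for Dissipative Kinetic Equations}\label{secFunc}

\subsection{Definitions and First Bounds}

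We call $0\leq f\in L^\infty([0,T],L^1(\R^2))$ a \emph{dissipative solution with energy at most $E$} if, in the sense of distributions,
\begin{equation}\label{kinetic}
\partial_tf+v\,\partial_xf=q,\qquad f(0)=f^0,\qquad\text{with }(1+v^2)\,q\in L^1([0,T]\times\R^2),
\end{equation}
where $f^0$ is a probability density with $\int v^2f^0\leq E$, and if for a.e. $(t,x)$
\begin{equation}\label{convex}
\int_\R\psi(v)\,q(t,x,v)\,dv\leq0\qquad\text{for all convex $\psi$ of at most quadratic growth.}
\end{equation}
Equality then holds for affine $\psi$. Since $q$ is integrable, $f$ is given by Duhamel's formula
\begin{equation}\label{duhamel}
f(t,a+tv,v)=f^0(a,v)+\int_0^tq(s,a+sv,v)\,ds,
\end{equation}
which we use to define $f(t)$ for every $t$. Thus $(1+v^2)f\in C([0,T],L^1(\R^2))$, and $f$ is absolutely continuous along almost every characteristic.

Let $\phi\in C^1(\R^2)$ be $O(1+v^2)$, with $v\,\partial_x\phi$ either $O(1+v^2)$ or nonnegative. The product rule along characteristics and the Fubini--Tonelli theorem give
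\begin{equation}\label{onebody}
\int_{\R^2}\phi\,f(t)-\int_{\R^2}\phi\,f^0=\int_0^t\int_{\R^2}\big(v\,\partial_x\phi\;f+\phi\,q\big).
\end{equation}
The next lemma collects the bounds needed for compactness. The gain of a moment in \eqref{third} is obtained by the multiplier method of Lions and Perthame \cite{LP,Perthame}.

\begin{lemma}\label{basic}
Let $f$ be a dissipative solution with energy at most $E$, and set $D(t)=-\int v^2q\,dx\,dv\geq0$. Then $f(t)$ has mass $1$ for all $t$, and
\begin{gather}
\int_{\R^2}v^2f(t)+\int_0^tD(s)\,ds\leq E,\label{balance}\\
\int_0^T\Big|\frac d{dt}\int_{\R^2}\phi\,f(t)\Big|\,dt\leq T\,\|v\,\partial_x\phi\|_\infty+\frac E2\,\|\partial_v^2\phi\|_\infty\qquad\text{for }\phi\in C_c^2(\R^2),\label{bv}\\
\int_0^T\int_{\R^2}\frac{|v|^3}{1+x^2}\,f\leq\pi E.\label{third}
\end{gather}
\end{lemma}

\begin{proof}
The choices $\phi=1$ and $\phi=v^2$ in \eqref{onebody} give the mass and \eqref{balance}. If both functions $c\,v^2\pm\phi$ are convex in $v$, then \eqref{convex} yields $|\int\phi\,q\,dx\,dv|\leq c\,D(t)$. With $c=\frac12\|\partial_v^2\phi\|_\infty$ this proves \eqref{bv}. With $\phi=v\,|v|\arctan x$ and $c=\pi/2$, it shows that the left-hand side of \eqref{third} is at most
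\[
\frac\pi2\Big(\int_{\R^2}v^2f^0+\int_{\R^2}v^2f(T)+\int_0^TD\Big)\leq\pi E.\qedhere
\]
\end{proof}

\subsection{Estimates on Pairs of Particles}

Write $z=x-y$ and $\xi=v-w$ for the relative position and velocity of two particles. For a function $K(z,\xi)$ and a measure or density $\mu$ on $\R^2$, set
\[
\langle K\rangle_\mu=\int_{\R^4}K(x-y,v-w)\,\mu(dx,dv)\,\mu(dy,dw).
\]
The integral over $\{z>h\}$ of a convex invariant of free transport can grow only through the flux at $z=h$.

\begin{lemma}\label{crossing}
Let $f$ be a dissipative solution and $h\in\R$. Let $G_s(z,\xi)=g(z-s\xi,\xi)$ with $g:\R^2\to\R$ convex, and assume that $|G_s(z,\xi)|\leq C(1+\xi^2)$ for $z\geq h$ and $s\in[0,T]$. Then for all $t\in[0,T]$,
\begin{multline}\label{flux}
\langle\ind_{z>h}\,G_t\rangle_{f(t)}-\langle\ind_{z>h}\,G_0\rangle_{f^0}\\
\leq\int_0^t\int_{\R^3}(v-w)\,G_s(h,v-w)\,f(s,y+h,v)\,f(s,y,w)\,dy\,dv\,dw\,ds.
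\end{multline}
\end{lemma}

\begin{proof}
For almost every $(a,v,b,w)$, the function
\[
F(s)=f(s,a+sv,v)\,f(s,b+sw,w)
\]
is absolutely continuous, and $z(s)=a-b+s\xi$ takes the value $h$ at a single time $\tau\in\R\setminus\{0,t\}$. By the fundamental theorem of calculus,
\[
\ind_{z(t)>h}\,F(t)-\ind_{z(0)>h}\,F(0)=\int_0^t\ind_{z(s)>h}\,F'(s)\,ds+\operatorname{sgn}(\xi)\,\ind_{0<\tau<t}\,F(\tau).
\]
Multiply by $g(a-b,\xi)$, which equals $G_s(z(s),\xi)$ for every $s$, and integrate in $(a,v,b,w)$. The first three terms are integrable by the growth condition and \eqref{kinetic}, hence so is the fourth.

The left-hand side becomes that of \eqref{flux}. By \eqref{duhamel}, the term with $F'$ becomes
\[
\int_0^t\int_{x-y>h}G_s(x-y,v-w)\,\big[q(s,x,v)\,f(s,y,w)+f(s,x,v)\,q(s,y,w)\big]\,dx\,dv\,dy\,dw\,ds.
\]
This is nonpositive by \eqref{convex}, because $G_s(x-y,v-w)$ is convex in $v$ and in $w$. In the last term, fix $v\neq w$ and substitute $a=y+h-\tau v$, $b=y-\tau w$. Then $da\,db=|\xi|\,d\tau\,dy$, and we obtain the right-hand side of \eqref{flux}.
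\end{proof}

For $\eta\geq0$, define
\[
\Lambda_\eta(f)=\int_0^T\int_{\R^3}\ind_{v-w>\eta}\,(v-w)^3\,f(s,x,v)\,f(s,x,w)\,dx\,dv\,dw\,ds.
\]
The parameter $\eta$ is there only to allow $\alpha(r)\to1$ as $r\to0$. For constant $\alpha$, one can take $\eta=0$ in all that follows.

\begin{theorem}\label{pairs}
Let $f$ be a dissipative solution with energy at most $E$. For all $t\in(0,T]$, $\eta\geq0$ and $\delta>0$,
\begin{gather}
\big\langle\ind_{z>0}\,(\xi-z/t-\eta)_+^2\big\rangle_{f(t)}\leq\Lambda_\eta(f),\label{kinoleinik}\\
\int_0^T\big\langle\ind_{|z|<\delta}\;\xi^2\big\rangle_{f(s)}\,ds\leq8\,\delta\,\sqrt E.\label{bony}
\end{gather}
\end{theorem}

\begin{proof}
Fix $t$ and apply Lemma \ref{crossing} with $h=0$ and $G_s=(s\xi-z-t\eta)_+^2$. For $z\geq0$ we have $0\leq G_s\leq s^2\xi^2$, and in particular $G_0=0$. For $s\leq t$ we have $\xi\,G_s(0,\xi)\leq t^2\,\xi^3\,\ind_{\xi>\eta}$. Dividing \eqref{flux} by $t^2$ gives \eqref{kinoleinik}.

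Next apply the lemma on $[0,T]$ with $G_s=-\xi$ and any $h$. This gives
\[
\int_0^T\int_{\R^3}(v-w)^2\,f(s,y+h,v)\,f(s,y,w)\,dy\,dv\,dw\,ds\leq\langle|\xi|\rangle_{f(T)}+\langle|\xi|\rangle_{f^0}\leq4\sqrt E,
\]
which for $h=0$ is the Bony--Cercignani estimate. Integrating over $|h|<\delta$ gives \eqref{bony}.
\end{proof}

\subsection{From Monotone Supports to Monokinetic Measures}

The last ingredient concerns a single measure and involves no equation.

\begin{proposition}\label{static}
Let $t>0$, and let $\mu\geq0$ be a finite measure on $\R^2$ with $\int v^2\,d\mu<\infty$. Disintegrate it as $\mu=\rho(dx)\,M_x(dv)$, with $M_x$ probability measures, and set $u(x)=\int v\,M_x(dv)$. If
\begin{equation}\label{hypA}
\big\langle\ind_{z>0}\,(\xi-z/t)_+^2\big\rangle_\mu=0,
\end{equation}
then $u(x)-u(y)\leq(x-y)/t$ for all $x\geq y$ in a set of full $\rho$-measure. If in addition
\begin{equation}\label{hypB}
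\big\langle\ind_{z=0}\;\xi^2\big\rangle_\mu=0,
\end{equation}
then $M_x=\delta_{u(x)}$ for $\rho$-a.e. $x$.
\end{proposition}

\begin{proof}
Let $S$ be the support of $\mu$ and $S_x=\{v:(x,v)\in S\}$. By \eqref{hypA}, the open set $\{z>0,\ t\xi>z\}\subset\R^4$ is $\mu\otimes\mu$-negligible, so it does not meet $S\times S$. In other words,
\begin{equation}\label{monotone}
y-tw\leq x-tv\qquad\text{whenever }y<x,\quad w\in S_y,\quad v\in S_x.
\end{equation}
For $\rho$-a.e. $x$, the measure $M_x$ is carried by $S_x$ and has a finite mean. Averaging \eqref{monotone} against $M_x(dv)\,M_y(dw)$ proves the first claim.

Let $A$ be the set of those $x$ for which $S_x$ contains two points $v_1<v_2$. Choose such a pair for each $x\in A$. By \eqref{monotone}, the open intervals $(x-tv_2,\,x-tv_1)$ are pairwise disjoint, so $A$ is countable. Outside $A$, the measure $M_x$ is a Dirac mass for $\rho$-a.e.~$x$. The points of $A$ that are not atoms of $\rho$ form a $\rho$-negligible set. Finally, at an atom $x$, \eqref{hypB} gives
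\[
\rho(\{x\})^2\int_{\R^2}(v-w)^2\,M_x(dv)\,M_x(dw)=0,
\]
so $M_x$ is again a Dirac mass.
\end{proof}

\section{Passage to the Limit: Proof of Theorem \ref{main}}\label{secLimit}

\subsection{A Limit Theorem for Dissipative Solutions}

\begin{theorem}\label{general}
Let $f_\eps$ be dissipative solutions with energy at most $E$, and assume that $\Lambda_\eta(f_\eps)\to0$ as $\eps\to0$ for every $\eta>0$. Then every weak-* limit $f$ of $f_\eps$ equals $\rho\,\delta(v-u)$ for a.e.~$t$, where $(\rho,u)$ solves \eqref{euler} in the sense of distributions and satisfies \eqref{oleinik} for every $t\in(0,T]$.
\end{theorem}

\begin{proof}
We work along a subsequence converging to $f$.

\medskip
\noindent\textbf{Step 1: Convergence at every time.}
Take a countable family of functions $\phi\in C_c^2(\R^2)$ that is dense in $C_0(\R^2)$. By \eqref{bv}, each function $t\mapsto\int\phi\,f_\eps(t)$ is bounded and of bounded variation, uniformly in $\eps$. Helly's selection theorem and a diagonal argument give a further subsequence along which $f_\eps(t)$ converges weak-* in $M^1(\R^2)$ for every $t\in[0,T]$. By dominated convergence the limit is a representative of $f$, which we denote by $f(t)$. It has mass at most $1$ and energy at most $E$. Define $\rho(t)$ and $u(t,\cdot)$ from $f(t)$ as in Proposition \ref{static}.

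Sums of tensor products are dense in $C_0(\R^4)$, so $f_\eps(t)\otimes f_\eps(t)$ converges weak-* to $f(t)\otimes f(t)$. Consequently
\begin{equation}\label{lsc}
\langle K\rangle_{f(t)}\leq\liminf_{\eps\to0}\,\langle K\rangle_{f_\eps(t)}\qquad\text{for all lower semicontinuous }K\geq0.
\end{equation}

\medskip
\noindent\textbf{Step 2: Oleinik property and monokineticity.}
Both kernels in Theorem \ref{pairs} are nonnegative and lower semicontinuous. Apply \eqref{lsc} to \eqref{kinoleinik} and let $\eta\downarrow0$. By monotone convergence, $f(t)$ satisfies \eqref{hypA} for every $t\in(0,T]$. From \eqref{bony}, \eqref{lsc} and Fatou's lemma,
\[
\int_0^T\langle\ind_{z=0}\;\xi^2\rangle_{f(t)}\,dt\leq\int_0^T\langle\ind_{|z|<\delta}\;\xi^2\rangle_{f(t)}\,dt\leq8\,\delta\,\sqrt E
\]
for all $\delta>0$, so $f(t)$ satisfies \eqref{hypB} for a.e.~$t$. Proposition \ref{static} now gives \eqref{oleinik} for every $t\in(0,T]$, and $f(t)=\rho\,\delta(v-u)$ for a.e.~$t$.

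\medskip
\noindent\textbf{Step 3: The conservation laws.}
Let $\theta\in C_c^\infty(\R)$ and $i\in\{0,1\}$. The function $\theta(x)\,v^i$ is affine in $v$, so \eqref{onebody} reads
\begin{equation}\label{conservation}
\int_{\R^2}\theta\,v^i f_\eps(t)-\int_{\R^2}\theta\,v^i f_\eps(0)=\int_0^t\int_{\R^2}\theta'\,v^{i+1}f_\eps .
\end{equation}
For $R\geq1$, the velocities $|v|>R$ contribute $O(1/R)$ to each term, uniformly in $\eps$. This follows from \eqref{balance} on the left and from \eqref{third} on the right. Truncating smoothly in $v$, then letting $\eps\to0$ and $R\to\infty$, we find that $f$ satisfies \eqref{conservation} for every $t$.

In particular $\rho$ and $\rho u$ are weakly continuous in time. By Step 2, $\int v^2f(t,\cdot,dv)=\rho\,u^2$ for a.e.~$t$, so the two identities \eqref{conservation} for $f$ are the system \eqref{euler}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

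We first check that $f_\eps$ is a dissipative solution with $q=\eps^{-1}\Q_\alpha(f_\eps,f_\eps)$. Here $\eps$ is fixed and no uniformity is needed. Since $f_\eps$ has mass $1$, we may assume $p<\infty$. Let $N(t,x)=\int(1+|v|)^3f_\eps\,dv$. By the Cauchy--Schwarz and H\"older inequalities,
\[
\int_\R N^2\,dx\leq2\int_{\R^2}(1+|v|)^8f_\eps^2\leq2\,\Big(\int_{\R^2}f_\eps^p\Big)^{\frac1{p-1}}\Big(\int_{\R^2}(1+|v|)^{\frac{8(p-1)}{p-2}}f_\eps\Big)^{\frac{p-2}{p-1}},
\]
which is essentially bounded on $[0,T]$ by \eqref{moments}.

By symmetry, the right-hand side of \eqref{weakQ} equals $\int|v-w|\,(\psi(v')-\psi(v))\,f(v)f(w)\,dv\,dw$. The map $(v,w)\mapsto(v',v-w)$ preserves Lebesgue measure, because $v'$ is a translate of $v$ when $v-w$ is fixed. Hence $\Q_\alpha(f_\eps,f_\eps)$ is a function. Since $|v'|^2\leq v^2+w^2$, it satisfies
\[
\int_\R(1+v^2)\,|\Q_\alpha(f_\eps,f_\eps)|\,dv\leq2\int_{\R^2}(1+v^2+w^2)\,|v-w|\,f_\eps(v)\,f_\eps(w)\,dv\,dw\leq2N^2 .
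\]
This gives the integrability required in \eqref{kinetic}. It also shows that, wherever $N(t,x)<\infty$, formula \eqref{weakQ} holds for all continuous $\psi$ of at most quadratic growth. Thus \eqref{convex} follows from \eqref{convexQ}.

Now \eqref{energyQ} and \eqref{balance} give
\[
\frac1{4\eps}\int_0^T\int_{\R^3}(1-\alpha^2)\,|v-w|^3\,f_\eps(t,x,v)\,f_\eps(t,x,w)\,dx\,dv\,dw\,dt\leq E.
\]
By \eqref{inelastic} and the symmetry between $v$ and $w$,
\[
\Lambda_\eta(f_\eps)\leq\frac{2E}{\kappa(\eta)}\,\eps\longrightarrow0\qquad\text{for every }\eta>0,
\]
so Theorem \ref{general} applies. If $\alpha<1$ is constant, the same bound holds for $\eta=0$ with $\kappa(0)=1-\alpha^2$, and \eqref{kinoleinik} becomes \eqref{rate}. \qed

\end{document}
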